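\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\li}{\leq_i}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
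\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\arabic*),leftmargin=2pc}

\begin{document}

\title{Counting generic reals over choiceless models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choiceless set theory, forcing, generic absoluteness, revised GCH}
\subjclass[2020]{(Primary) 03E25; (Secondary) 03E57, 03E35, 03E04}

\begin{abstract}
We prove that no model of $\ZF$ has the same theory as all of its extensions by finite support products of Cohen forcing. The same holds for random algebras and for finite support iterations of Hechler forcing. This solves the main open problem of Ikegami and Schlicht, who showed with Woodin that such a model could have no uncountable regular cardinal. In fact, one fixed sentence changes its truth value whenever $\aleph(2^\omega)$ many of these reals are added. For Cohen and random reals, this number is optimal.

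We further show that one fixed formula defines $\kappa$ after adding $\kappa$ many Cohen or random reals, for every cardinal $\kappa\geq\beth_\omega$. The same formula recovers the length of every sufficiently long finite support power of an arbitrary nontrivial forcing. As applications, every model of $\ZF$ has infinitely many independent switches, and large Cohen and Hechler models have different theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Over a model of choice, it is easy to change the theory by adding reals, since one can make the size of the continuum a successor cardinal or a limit cardinal at will. Without choice, the continuum need not be wellorderable and cardinal characteristics need not exist. Cofinalities may carry no information either, as in Gitik's model \cite{Gitik}. It is then unclear whether a generic extension can say anything about the number of reals that were added, if no parameters are allowed.

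Ikegami and Schlicht \cite{IS} made this question precise. For a class $\cC$ of forcings, their principle $\A_\cC$ asserts that no forcing in $\cC$ changes the truth value of any sentence. They studied the classes $\CC^*$ of finite support products $\CC^\kappa$ of Cohen forcing, $\RR_*$ of random algebras $\RR_\kappa$, and $\HH^{(*)}$ of finite support iterations $\HH^{(\kappa)}$ of Hechler forcing, where $\kappa$ ranges over infinite cardinals. Woodin proved that $\A_{\CC^*\cup\RR_*}$ fails \cite[Theorem 4.5]{IS}. For the three classes taken separately, Ikegami, Schlicht and Woodin proved that the principle implies that every infinite cardinal has countable cofinality \cite[Theorem 1.4]{IS}. The principles fail in Gitik's model \cite[Theorem 4.32]{IS}, and their consistency is the main open problem of that paper \cite[Problem 5.1]{IS}. By contrast, the principle for the collapses $\mathrm{Col}(\omega,\kappa)$ is consistent relative to large cardinals \cite{GM}. Robinson \cite{Robinson} recently studied a variant with ordinal parameters in $\ZFC$.

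We solve the problem in Corollary \ref{toggle}. Let $\aleph$ denote the least ordinal that does not inject into $2^\omega$.

\begin{theorem}\label{main 1}
There is a sentence $\varphi$ such that, provably in $\ZF$, each of $\CC^\aleph$, $\RR_\aleph$ and $\HH^{(\aleph)}$ reverses the truth value of $\varphi$. Hence each of $\A_{\CC^*}$, $\A_{\RR_*}$ and $\A_{\HH^{(*)}}$ is inconsistent with $\ZF$.
\end{theorem}

The length $\aleph$ is optimal for Cohen and random reals by Remark \ref{optimal}. The proof starts from the covering argument in \cite[Section 4.2]{IS}, which goes back to Woodin. We isolate a class of \emph{covering cardinals} that is left unchanged by all the forcings in question. The new step is to count the covering cardinals below $\aleph$. Adding $\aleph$ many reals raises this count by exactly one, so $\varphi$ can say that the count is even.

The count determines the length $\kappa$ of the forcing only up to the value of $\aleph(\kappa^\omega)$. One would like to recover $\kappa$ itself. For products and random algebras, we achieve this in Theorems \ref{length power} and \ref{length random}. Here $\beth_\omega$ is defined by iterating Hartogs numbers of power sets, and a forcing is \emph{nontrivial} if it has two incompatible conditions.

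\begin{theorem}\label{main 2}
There is a parameter-free definition of a cardinal $\ell$ such that $\ZF$ proves:
\begin{enumerate}
\item $\CC^\kappa$ and $\RR_\kappa$ force $\ell=\kappa$ for every cardinal $\kappa\geq\beth_\omega$.
\item For every nontrivial forcing $\PP$, its finite support power $\PP^\kappa$ forces $\ell=\kappa$ for every sufficiently large cardinal $\kappa$.
\end{enumerate}
In each of these cases, the lengths $\kappa$ and $\kappa^+$ yield different theories.
\end{theorem}

Thus the absoluteness principle fails for the powers of any nontrivial forcing, with no assumption on chain conditions or wellorderability. The cardinal $\ell$ is defined from a polarised partition property in the spirit of Luzin and Sierpi\'nski sets. We compute it by applying Shelah's revised GCH theorem \cite{RGCH} in inner models of choice. We do not rely on definability of the ground model, since Usuba's choiceless version \cite{Usuba} has a hypothesis that fails when all uncountable cardinals are singular. We do not obtain the analogue of Theorem \ref{main 2} for Hechler iterations; there we recover the length only on a closed unbounded class.

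Finally, Theorems \ref{switches} and \ref{Cohen Hechler} solve \cite[Problems 5.3 and 5.2]{IS}.

\begin{theorem}\label{main 3}
The following hold in $\ZF$.
\begin{enumerate}
\item There is an infinite family of independent switches.
\item There is a sentence that is forced by $\HH^{(\kappa)}$, and whose negation is forced by $\CC^\kappa$ and by $\RR_\kappa$, for all cardinals $\kappa\geq\aleph$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

We work in $\ZF$. Cardinals are initial ordinals, and $\kappa$ always denotes an infinite cardinal. We write $X\li Y$ if $X$ injects into $Y$. The \emph{Hartogs number} $\aleph(X)$ is the least ordinal $\alpha$ with $\alpha\not\li X$, and $\aleph:=\aleph(2^\omega)$. For an ordinal $\nu$, $\nu^\omega$ is the set of $\omega$-sequences in $\nu$. Note that $(\nu^\omega)^\omega\li\nu^\omega$. The following observation replaces the usual estimate for the size of a union:
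\begin{equation}\tag{$*$}\label{union}
\text{if each $A_j$ for $j<\mu$ is a set of ordinals of order type ${\leq}\rho$, then }\bigcup_{j<\mu}A_j\li\mu\times\rho.
\end{equation}
To see this, map an element to the least $j$ such that it lies in $A_j$, together with its position in $A_j$.

For an infinite ordinal $\beta$, let $\beth_\omega(\beta):=\sup_n\theta_n$, where $\theta_0=\beta$ and $\theta_{n+1}=\aleph(\pow(\theta_n))$. Let $\beth_\omega:=\beth_\omega(\omega)$, so that $\beth_\omega(\aleph)=\beth_\omega$. Under choice, these are the usual strong limit cardinals of cofinality $\omega$. By induction on $n$, their values in an inner model are at most their values in $V$.

We speak of generic filters over $V$ as an abbreviation for statements about the forcing relation. $\BB(\PP)$ denotes the complete Boolean algebra of regular open subsets of $\PP$. We identify conditions with their images in $\BB(\PP)$ and write $b\in G$ if $G$ meets $b$. An \emph{antichain} in $\BB(\PP)$ always means a wellordered sequence $\langle b_j\mid j<\gamma\rangle$ of pairwise disjoint nonzero elements. The \emph{possible values} of a name $\dot\zeta$ for an ordinal are those $\zeta$ with $\bv{\dot\zeta=\zeta}\neq0$. Listing them in increasing order yields an antichain. If a generic extension contains a function between two nonempty sets in $V$, then it has a name that $\one$ forces to be a function between these sets. We always use such names.

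If $a$ is canonically coded by a set of ordinals, then $L[a]$ is an inner model of $\ZFC$ that contains $a$, with a wellorder definable from $a$. For any set $x$, $\HOD_x$ denotes the model of $\ZFC$ consisting of the sets hereditarily definable from ordinals and $x$.

\subsection{Two theorems of $\ZFC$}

The next two results are used only in Section \ref{section length}, and only within models of choice.

\begin{theorem}[Shelah \cite{RGCH}; $\ZFC$]\label{Shelah}
Suppose that $\theta$ is a singular strong limit cardinal and $\kappa\geq\theta$. For every sufficiently large regular $\nu<\theta$, there is a family of $\kappa$ many subsets of $\kappa$ of size $\nu$ such that every subset of $\kappa$ of size $\nu$ is contained in the union of fewer than $\nu$ of them.
\end{theorem}

Since $2^\nu<\kappa$, we can close this family under subsets. So for any set $Z$ of size $\kappa$, there is a family $\cQ\subseteq\pow(Z)$ of size $\kappa$, closed under subsets, such that every subset of $Z$ of size ${\leq}\nu$ is a union of fewer than $\nu$ members of $\cQ$. We call $\cQ$ a \emph{$\nu$-base} for $Z$.

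\begin{theorem}[Koml\'os \cite{Komlos}; $\ZFC$]\label{Komlos}
Every $L^1$-bounded sequence of random variables has a subsequence whose arithmetic means converge almost everywhere.
\end{theorem}

\section{Boolean completions}

In this section, we collect bounds for the Boolean completions of the relevant forcings. Most of Sections \ref{section exact}--\ref{section random} is contained in \cite{IS} in some form. We include short proofs of the versions that we need.

\subsection{Exact forcings}\label{section exact}

A forcing $\PP$ is \emph{uniformly narrow} if there is a function that assigns to each antichain $\langle b_j\mid j<\gamma\rangle$ in $\BB(\PP)$ an injection $\gamma\to\omega$. This is the Boolean form of the notion from \cite[Section 3.1]{IS}.

\begin{definition}\label{def exact}
A forcing $\PP$ is \emph{$\kappa$-exact} if:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{exact a} $\PP$ is uniformly narrow.
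\item\label{exact b} $\BB(\PP)\li\kappa^\omega$.
\item\label{exact c} $\one\Vdash_\PP\kappa\li2^\omega$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exact}
Suppose that $\PP$ is uniformly narrow and $G$ is $\PP$-generic over $V$.
\begin{enumerate}
\item\label{exact 1} For every $f\colon\mu\to\nu^\omega$ in $V[G]$, there is some $F\colon\mu\to\nu^\omega$ in $V$ with $\ran f(\alpha)\subseteq\ran F(\alpha)$ for all $\alpha<\mu$. In particular, $\PP$ preserves cardinals.
\item\label{exact 2} If $\PP$ is $\kappa$-exact, then $\aleph^{V[G]}=\aleph(\kappa^\omega)^V$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{exact 1}: View $f$ as a function $\mu\times\omega\to\nu$ and let $\dot f$ be a name for it. Uniform narrowness provides enumerations in type $\omega$ of the sets of possible values of $\dot f(\alpha,n)$, simultaneously for all $\alpha$ and $n$. Let $F(\alpha)$ merge these enumerations for $n<\omega$. It follows that any ordinal that is a surjective image of $\mu$ in $V[G]$ is a surjective image of $\mu\times\omega$ in $V$. So cardinals are preserved.

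\ref{exact 2}: In $V[G]$, we have $\kappa^\omega\li(2^\omega)^\omega\li2^\omega$ by \ref{exact c}. Hence $\aleph(\kappa^\omega)^V\leq\aleph^{V[G]}$. Conversely, suppose that some condition forces $\dot h\colon\gamma\to2^\omega$ to be injective. Then $\alpha\mapsto\langle\bv{\dot h(\alpha)(n)=1}\mid n<\omega\rangle$ is injective. So $\gamma\li\BB(\PP)^\omega\li\kappa^\omega$ holds in $V$ by \ref{exact b}.
\end{proof}

\subsection{Linked forcings}

Let $\FF_\kappa$ denote the forcing of finite partial functions from $\kappa$ to $\omega$. It has a canonical wellorder of type $\kappa$, and it is c.c.c.\ in every inner model of $\ZFC$. A forcing $\PP$ is \emph{$\FF_\kappa$-linked} if there is a function $g\colon\PP\to\FF_\kappa$ such that $p$ and $q$ are compatible whenever $g(p)$ and $g(q)$ are compatible.

\begin{lemma}\label{linked}
Every $\FF_\kappa$-linked forcing $\PP$ satisfies \ref{exact a} and \ref{exact b} of Definition \ref{def exact}.
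\end{lemma}
\begin{proof}
\ref{exact a}: Given an antichain $\langle b_j\mid j<\gamma\rangle$, let $t_j$ be the least element of $g[b_j]$. The $t_j$ are pairwise incompatible, so $\gamma$ is countable in $L[\vec t\,]$. Take the least injection $\gamma\to\omega$ in this model.

\ref{exact b}: Suppose that $b\in\BB(\PP)$ is nonzero. In $L[g[b]]$, a maximal set of pairwise incompatible elements of $g[b]$ is countable. So this model has a least sequence $\vec t^{\,b}\in g[b]^\omega$ such that every element of $g[b]$ is compatible with one of its terms. It suffices to show that $b\mapsto\vec t^{\,b}$ is injective.

Suppose that $b$ and $c$ are nonzero and $b\not\subseteq c$. Since $c$ is regular open, some $p\in b$ is incompatible with all elements of $c$. Take a term $t$ of $\vec t^{\,b}$ that is compatible with $g(p)$. Then $t\notin g[c]$, so $t$ is not a term of $\vec t^{\,c}$.
\end{proof}

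We use finite support iterations as defined in \cite[Section 2.2]{IS}. A \emph{uniform iteration of $\sigma$-linked forcings} comes with a sequence of names $\dot f_\alpha$ for functions from the $\alpha$th iterand to $\omega$ such that conditions with equal values are forced to be compatible. For example, $\HH^{(\kappa)}$ is such an iteration, with $\dot f_\alpha$ coding the stem of a condition.

\begin{lemma}[{cf.\ \cite[Remark 3.6 and Lemma 4.16]{IS}}]\label{iteration}
Every uniform iteration $\PP_\kappa$ of $\sigma$-linked forcings of length $\kappa$ has an $\FF_\kappa$-linked dense subset.
\end{lemma}
\begin{proof}
Call $p$ \emph{determined} if $p\res\alpha$ decides $\dot f_\alpha(p(\alpha))$ for all $\alpha\in\supp(p)$. In this case, let $g(p)\colon\supp(p)\to\omega$ list the decided values. We show by induction on $\gamma\leq\kappa$ that the determined conditions are dense in $\PP_\gamma$, and that determined $p,q\in\PP_\gamma$ are compatible if $g(p)$ and $g(q)$ are. The limit case holds since supports are finite.

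Let $\gamma=\alpha+1$. Given $p\in\PP_\gamma$, extend $p\res\alpha$ to decide $\dot f_\alpha(p(\alpha))$, and then further to a determined condition $r$. Then $r^\frown p(\alpha)$ is determined. Next, suppose that $g(p)$ and $g(q)$ are compatible, and take $r\leq p\res\alpha,q\res\alpha$ by induction. Either one of $p(\alpha)$ and $q(\alpha)$ is trivial, or $r$ forces that they have the same value under $\dot f_\alpha$. So there are $r'\leq r$ and a name $\sigma$ with $r'\Vdash\sigma\leq p(\alpha),q(\alpha)$. Then $r'^\frown\sigma$ extends $p$ and $q$.
\end{proof}

\begin{corollary}\label{Cohen Hechler exact}
$\CC^\kappa$ and $\HH^{(\kappa)}$ are $\kappa$-exact.
\end{corollary}
\begin{proof}
$\CC^\kappa$ is isomorphic to the subforcing of $\FF_\kappa$ of functions with values in $2$, and Lemma \ref{iteration} applies to $\HH^{(\kappa)}$. So Lemma \ref{linked} yields \ref{exact a} and \ref{exact b}. Both forcings add a $\kappa$-sequence of distinct reals.
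\end{proof}

\subsection{Random algebras}\label{section random}

A \emph{Borel code} for a subset of $2^\kappa$ is a wellfounded tree on $\omega$ that describes how the set is formed from clopen sets by complements and countable unions. The clopen sets are given by finite codes and have a canonical wellorder of type $\kappa$. Any sequence of Borel codes lies in an inner model of $\ZFC$. We compute the product measure $m$ there, and the result is independent of the model. Up to the choice of coding, $\RR_\kappa$ is the set of Borel codes of positive measure, ordered by inclusion modulo null sets.

A generic filter $G$ determines a point $z\in2^\kappa$. The usual induction on codes, which needs no choice, shows that $z\in B$ if and only if $B\in G$, for every Borel code $B\in V$. In particular, $z$ avoids all null sets coded in $V$. Hence $z$ is random over every inner model $M\subseteq V$ of $\ZFC$. We also write $z\in 2^\kappa$ for the generic point added by $\CC^\kappa$.

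\begin{lemma}[{cf.\ \cite[Lemma 3.13 and Theorem 3.21]{IS}}]\label{random}\
\begin{enumerate}
\item\label{random 1} $\RR_\kappa$ is $\kappa$-exact.
\item\label{random 2} Suppose that $G$ is generic for $\CC^\kappa$ or $\RR_\kappa$. Every set of ordinals in $V[G]$ lies in $M[z]$ for some inner model $M\subseteq V$ of $\ZFC$, and $z$ is generic over $M$ for the corresponding forcing of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\in\BB(\RR_\kappa)$ be nonzero and let $m(b):=\sup\{m(p)\mid p\in b\}$. Note that $b$ is closed under finite unions, since it is regular open. Let $c_n(b)$ be the least clopen set $c$ such that some $p\in b$ satisfies $m(p)>m(b)-2^{-n}$ and $m(p\triangle c)<2^{-n}$. Let $B_b$ be the canonical code for $\bigcup_k\bigcap_{n\geq k}c_n(b)$.

If $q\in b$ and $p$ is as above, then $m(q\setminus p)<2^{-n}$ since $p\cup q\in b$. So $m(q\setminus c_n(b))<2^{1-n}$, and $q\leq B_b$ by the Borel--Cantelli lemma. If $q$ is incompatible with all elements of $b$, then $m(q\cap c_n(b))<2^{-n}$, so $q\cap B_b$ is null. Therefore $b=\{q\mid q\leq B_b\}$.

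\ref{random 1}: We have just seen that $b\mapsto\langle c_n(b)\mid n<\omega\rangle$ is injective, which yields \ref{exact b}. An antichain has at most $n$ terms of measure ${\geq}1/n$. So ordering its terms by decreasing measure, and by index in case of a tie, gives order type at most $\omega$. This yields \ref{exact a}. For \ref{exact c}, split $\kappa$ into $\kappa$ many copies of $\omega$. The restrictions of $z$ to two copies differ, since they agree only on a null set.

\ref{random 2}: Let $\dot X$ be a name for a subset of $\gamma$. For $\RR_\kappa$, let $M=L[a]$, where $a$ is the partial function $\alpha\mapsto B_{\bv{\alpha\in\dot X}}$ on $\gamma$. For $\CC^\kappa$, let $M=L[a]$, where $a=\{(\alpha,p)\mid p\Vdash\alpha\in\dot X\}$.
\end{proof}

\subsection{Powers}

Fix an arbitrary forcing $\PP$ and let
$$\beta=\beta_\PP:=\aleph(\pow(\PP^{<\omega})).$$
This is an uncountable cardinal, and $\beta_\CC=\aleph$ for Cohen forcing $\CC$. The \emph{power} $\PP^\kappa$ consists of the finite partial functions from $\kappa$ to $\PP$ with the coordinatewise order. Fix a wellorder $\prec$ of $[\kappa]^{<\omega}$. For $p\in\PP^\kappa$, let $\bar p\in\PP^{<\omega}$ list the values of $p$ in the order of their coordinates. For $b\in\BB(\PP^\kappa)$ and $u\in[\kappa]^{<\omega}$, let
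\begin{align*}
X(b,u)&:=\{\bar p\mid p\in b,\ \dom(p)=u\},\\
b_u&:=\sup\{p\in b\mid\dom(p)=u\},\\
J_b&:=\{u\mid b_u\not\leq\textstyle\sup_{v\prec u}b_v\}.
\end{align*}

\begin{lemma}\label{power}
Suppose that $\kappa>\beta$.
\begin{enumerate}
\item\label{power 1} Every antichain in $\BB(\PP^\kappa)$ has length ${<}\beta$. Hence $\PP^\kappa$ preserves all cardinals ${>}\beta$.
\item\label{power 2} $|J_b|<\beta$ and $b=\sup_{u\in J_b}b_u$ for all $b\in\BB(\PP^\kappa)$.
\item\label{power 3} If $W\subseteq\BB(\PP^\kappa)$ is wellorderable, then $\{b_u\mid b\in W,\ u\in[\kappa]^{<\omega}\}\li\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{power 1}: Given an antichain $\langle b^j\mid j<\gamma\rangle$, let $u_j$ be $\prec$-least such that $X_j:=X(b^j,u_j)$ is nonempty. Let $t_j\in\FF_\kappa$ be the order isomorphism from $u_j$ to $|u_j|$. Suppose that $X_j=X_k$ and that $t_j$ and $t_k$ are compatible. Placing one element of $X_j$ on $u_j$ and on $u_k$ gives conditions in $b^j$ and $b^k$ that agree on $u_j\cap u_k$. Hence $j=k$.

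The sets $X_j$ form a wellorderable subset of $\pow(\PP^{<\omega})$. So there are $\rho<\beta$ and $h\colon\gamma\to\rho$ such that $h(j)=h(k)$ if and only if $X_j=X_k$. In $L[\vec t,h]$, each fibre of $h$ is countable, since $\FF_\kappa$ is c.c.c. Thus $\gamma\li\rho\times\omega$ and $\gamma<\beta$. Preservation of cardinals follows by applying \eqref{union} to the sets of possible values of a function.

\ref{power 2}: The differences $b_u-\sup_{v\prec u}b_v$ for $u\in J_b$ form an antichain, so $|J_b|<\beta$. By $\prec$-induction, every $b_v$ is below $\sup_{u\in J_b}b_u$. Moreover, $b=\sup_vb_v$.

\ref{power 3}: The element $b_u$ is determined by $u$ and $X(b,u)$. The sets $X(b,u)$ with $b\in W$ form a wellorderable subset of $\pow(\PP^{<\omega})$, so there are fewer than $\beta$ of them.
\end{proof}

\section{Absoluteness principles}

Formally, $\A_\cC$ is the scheme $\forall\PP\in\cC\ (\varphi\Leftrightarrow\one\Vdash_\PP\varphi)$ for all sentences $\varphi$. Every ordinal can be written uniquely as $\gamma+n$, where $\gamma$ is zero or a limit and $n<\omega$. We call $n$ its \emph{finite part}, and we call the ordinal \emph{even} if $n$ is even.

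\subsection{Covering cardinals}

The next definition is adapted from the minimal sets of \cite[Definition 4.10]{IS}. In $\ZFC$, it is a statement about Shelah's covering numbers, whose invariance under c.c.c.\ forcing is well known.

\begin{definition}\
\begin{enumerate}
\item A function $g\colon\mu\to\nu^\omega$ \emph{covers} $f\colon\lambda\to\nu^\omega$ if for each $\alpha<\lambda$, there is some $j<\mu$ with $\ran f(\alpha)\subseteq\ran g(j)$.
\item An uncountable cardinal $\lambda$ is a \emph{covering cardinal} if for all infinite $\nu<\lambda$, every $f\colon\lambda\to\nu^\omega$ is covered by some $g\colon\mu\to\nu^\omega$ with $\mu<\lambda$.
\item $\chi$ denotes the order type of the set of covering cardinals below $\aleph$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{invariance}
If $G$ is generic for a uniformly narrow forcing, then $V$ and $V[G]$ have the same covering cardinals.
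\end{lemma}
\begin{proof}
The two models have the same cardinals. The covering relation is transitive and absolute. Suppose that $\lambda$ is a covering cardinal in $V$ and $f\colon\lambda\to\nu^\omega$ is in $V[G]$, where $\nu<\lambda$. By Lemma \ref{exact}\ref{exact 1}, $f$ is covered by a function in $V$ with domain $\lambda$, and this is covered by a shorter one. Conversely, suppose that $\lambda$ is a covering cardinal in $V[G]$ and $f\colon\lambda\to\nu^\omega$ is in $V$. Then $f$ is covered by some $g\in V[G]$ with domain $\mu<\lambda$. By the same lemma, $g$ is covered by a function in $V$ with domain $\mu$.
\end{proof}

From $\aleph$ onwards, the covering cardinals can be listed explicitly. Let
$$\delta_0:=\aleph,\qquad\delta_{\xi+1}:=\aleph(\delta_\xi^{\,\omega}),\qquad\delta_\xi:=\sup_{\eta<\xi}\delta_\eta\ \text{ for limits }\xi.$$
This is a strictly increasing continuous sequence of cardinals. The counting in the next proof is that of \cite[Lemma 4.12]{IS}.

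\begin{lemma}\label{list}\
\begin{enumerate}
\item\label{list 1} $\aleph(\nu^\omega)=\delta_0$ if $\omega\leq\nu<\delta_0$, and $\aleph(\nu^\omega)=\delta_{\xi+1}$ if $\delta_\xi\leq\nu<\delta_{\xi+1}$.
\item\label{list 2} The covering cardinals ${\geq}\aleph$ are precisely the cardinals $\delta_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{list 1}: In the second case, $\delta_\xi^{\,\omega}\subseteq\nu^\omega\li(\delta_\xi^{\,\omega})^\omega\li\delta_\xi^{\,\omega}$. The first case is the same with $2$ in place of $\delta_\xi$.

\ref{list 2}: Suppose that $\nu<\delta_\xi$ is infinite and $f\colon\delta_\xi\to\nu^\omega$. By \ref{list 1}, $\aleph(\nu^\omega)\leq\delta_\xi$. So the wellorderable set $\ran f$ has size ${<}\delta_\xi$, and an injective enumeration of it covers $f$.

Now suppose that $\lambda$ is a cardinal with $\delta_\xi<\lambda<\delta_{\xi+1}$. Fix an injection $f\colon\lambda\to\delta_\xi^{\,\omega}$ and suppose that $g\colon\mu\to\delta_\xi^{\,\omega}$ covers $f$. Let
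$$A_j:=\{\alpha<\lambda\mid\ran f(\alpha)\subseteq\ran g(j)\}$$
for $j<\mu$. Mapping $\alpha$ to $\langle\min\{k\mid g(j)(k)=f(\alpha)(n)\}\mid n<\omega\rangle$ shows that $A_j\li\omega^\omega$. So $A_j$ has order type ${<}\aleph$. By \eqref{union}, $\lambda\li\mu\times\aleph$. Since $\aleph<\lambda$, we obtain $\mu\geq\lambda$. Thus $\lambda$ is not a covering cardinal.
\end{proof}

We can now compute $\chi$ after forcing of any length. In the next theorem, the cardinals $\delta_\xi$ are those of $V$.

\begin{theorem}\label{counter}
Suppose that $G$ is generic over $V$ for a $\kappa$-exact forcing.
\begin{enumerate}
\item If $\kappa<\delta_0$, then $\chi^{V[G]}=\chi^V$.
\item If $\delta_\xi\leq\kappa<\delta_{\xi+1}$, then $\chi^{V[G]}=\chi^V+\xi+1$. Moreover, $\delta_\xi$ is the largest covering cardinal below $\aleph^{V[G]}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{exact}\ref{exact 2} and \ref{list}\ref{list 1}, $\aleph^{V[G]}$ equals $\delta_0$ in the first case and $\delta_{\xi+1}$ in the second. By Lemma \ref{invariance}, we can count the covering cardinals below it in $V$. Those below $\delta_0$ have order type $\chi^V$. By Lemma \ref{list}\ref{list 2}, those in $[\delta_0,\delta_{\xi+1})$ are the $\delta_\eta$ with $\eta\leq\xi$.
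\end{proof}

\begin{corollary}\label{toggle}
Every $\aleph$-exact forcing reverses the truth value of the sentence ``$\chi$ is even''. In particular, this holds for $\CC^\aleph$, $\RR_\aleph$ and $\HH^{(\aleph)}$, so $\ZF$ refutes each of $\A_{\CC^*}$, $\A_{\RR_*}$ and $\A_{\HH^{(*)}}$.
\end{corollary}
\begin{proof}
Theorem \ref{counter} for $\xi=0$ yields $\chi^{V[G]}=\chi^V+1$. The three forcings are $\aleph$-exact by Corollary \ref{Cohen Hechler exact} and Lemma \ref{random}\ref{random 1}.
\end{proof}

Condition \ref{exact b} was used only to obtain $\aleph^{V[G]}\leq\aleph(\kappa^\omega)^V$. This inequality also follows from \cite[Assumption 4.9]{IS}. So the general principle $\A_{\vec\PP}$ of \cite[Theorem 4.13]{IS} is inconsistent as well.

\begin{remark}\label{optimal}
Corollary \ref{toggle} is optimal in the following two respects.
\begin{enumerate}
\item Shorter lengths need not change the theory. Let $\lambda$ be uncountable and regular in $L$, and let $V$ be a $\CC^\lambda$-generic extension of $L$. Then $\aleph=\lambda^+$. For any $\kappa<\aleph$, a $\CC^\kappa$-generic extension of $V$ is again a $\CC^\lambda$-generic extension of $L$. By homogeneity, it has the same theory as $V$. The same argument works for random algebras.
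\item It need not be true that all large lengths change the theory. Assume $\ZFC$ and let $\iota$ be inaccessible. There is an unbounded set $S\subseteq\iota$ of cardinals such that all $\CC^\kappa$ with $\kappa\in S$ force the same theory over $V_\iota$. If $G$ is $\CC^{\min S}$-generic, then no $\CC^\kappa$ with $\kappa\in S$ changes the theory of $V_\iota[G]$.
\end{enumerate}
\end{remark}

\subsection{Switches}

Following \cite{HL}, a family of sentences consists of \emph{independent switches} if over every generic extension, each assignment of truth values to finitely many of them can be forced. For $j<\omega$, let $\varphi_j$ state that the $j$th binary digit of the finite part of $\chi$ is $1$.

\begin{theorem}\label{switches}
The sentences $\varphi_j$ are independent switches over every model of $\ZF$. Each finite pattern can be obtained by forcing with a member of any one of $\CC^*$, $\RR_*$ and $\HH^{(*)}$.
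\end{theorem}
\begin{proof}
Given a finite pattern, take $k<\omega$ such that the digits of $k+1$ follow it. By Theorem \ref{counter}, forcing with length $\delta_{\omega+k}$ changes $\chi$ to $\chi+\omega+k+1$, whose finite part is $k+1$. This argument applies in every model of $\ZF$, and thus in every generic extension.
\end{proof}

The existence of arbitrarily many independent switches implies, by a purely modal argument, that the valid principles of forcing are contained in $\mathsf{S5}$ \cite{HL,HLL}. So this upper bound holds over every model of $\ZF$. This bears on a question of Duncan \cite{Duncan} about models where choice cannot be forced.

\subsection{Cohen versus Hechler models}

For $x,y\in\omega^\omega$, write $x<^*y$ if $x(n)<y(n)$ for all but finitely many $n$. Let $\psi$ state that for every covering cardinal $\lambda<\aleph$, there is a $<^*$-increasing sequence of length $\lambda$.

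\begin{theorem}\label{Cohen Hechler}
For all $\kappa\geq\aleph$, $\HH^{(\kappa)}$ forces $\psi$, while $\CC^\kappa$ and $\RR_\kappa$ force $\neg\psi$.
\end{theorem}
\begin{proof}
By Theorem \ref{counter}, every covering cardinal below $\aleph$ in an $\HH^{(\kappa)}$-generic extension is at most $\kappa$. Since the Hechler reals form a $<^*$-increasing $\kappa$-sequence, $\psi$ holds there.

Let $G$ be generic for $\CC^\kappa$ or $\RR_\kappa$. In $V[G]$, the cardinal $\delta_0=\aleph^V$ is a covering cardinal below $\aleph^{V[G]}$. Suppose that $V[G]$ contains a $<^*$-increasing sequence of length $\delta_0$. By Lemma \ref{random}\ref{random 2}, it lies in $M[z]$ for some inner model $M\subseteq V$ of $\ZFC$. Since the reals of $M$ are wellorderable, $\lambda:=((2^\omega)^+)^M\leq\delta_0$.

We conclude with Kunen's isomorphism of names argument \cite{Kunen} in $M$. Suppose that $p$ forces $\langle\dot x_\alpha\mid\alpha<\lambda\rangle$ to be $<^*$-increasing. Each $\dot x_\alpha$ is given by a Borel function of $z\res S_\alpha$, where $S_\alpha$ is a countable set that contains the support of $p$. Apply the $\Delta$-system lemma and count isomorphism types. This yields $\alpha<\alpha'$ and a bijection $S_\alpha\to S_{\alpha'}$ that is the identity on $S_\alpha\cap S_{\alpha'}$ and carries $\dot x_\alpha$ to $\dot x_{\alpha'}$. The bijection extends to an involution of $\kappa$. The induced automorphism fixes $p$ and swaps the two names. So $p$ forces both $\dot x_\alpha<^*\dot x_{\alpha'}$ and $\dot x_{\alpha'}<^*\dot x_\alpha$, a contradiction.
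\end{proof}

\subsection{Recovering the length}\label{section length}

Theorem \ref{counter} does not separate $\kappa$ from $\kappa^+$ if $\kappa^+\li\kappa^\omega$. Nor can one simply count the Cohen reals over an inner model, since Gitik and Golshani \cite{GG} showed that adding $\kappa$ of them over $V$ may add more than $\kappa$ over a smaller model. We instead look at matrices of bits. The idea is that each bit depends essentially on finitely many coordinates. Theorem \ref{Shelah} then makes many rows agree on infinitely many columns as soon as there are more than $\kappa$ rows.

\begin{definition}
Suppose that $\lambda$ is an infinite cardinal and $H\colon\lambda\times\lambda\to2$.
\begin{enumerate}
\item For an injection $s\colon\omega\to\lambda$ and $y\in2^\omega$, let
$$N_H(s,y):=\Bigl\{\alpha<\lambda\Bigm|\limsup_{k\to\infty}\tfrac1k\,\bigl|\{n<k\mid H(\alpha,s(n))\neq y(n)\}\bigr|<\tfrac12\Bigr\}.$$
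\item $H$ is \emph{scattered} if there is some $\rho<\lambda$ such that all sets $N_H(s,y)$ have order type at most $\rho$.
\item $\ell$ denotes the supremum of all $\lambda$ for which a scattered $H\colon\lambda\times\lambda\to2$ exists.
\end{enumerate}
\end{definition}

The supremum exists. Indeed, the rows of $H$ have fewer than $\aleph$ many restrictions to $\omega$, so $H$ is not scattered if $\lambda\geq\aleph$ by \eqref{union}. Note that a scattered matrix is scattered in every inner model that contains it. For the next two proofs, fix a bijection $\pi\colon\kappa\times\kappa\to\kappa$.

\begin{theorem}\label{length power}
Suppose that $\PP$ is a nontrivial forcing and $\kappa\geq\beth_\omega(\beta_\PP)$. Then $\PP^\kappa$ forces $\ell=\kappa$. In particular, $\CC^\kappa$ forces $\ell=\kappa$ for all $\kappa\geq\beth_\omega$.
\end{theorem}
\begin{proof}
Let $\beta=\beta_\PP$ and let $G$ be $\PP^\kappa$-generic over $V$. By Lemma \ref{power}\ref{power 1}, $V$ and $V[G]$ have the same cardinals above $\beta$.

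We first show $\ell\geq\kappa$. Fix incompatible $p_0,p_1\in\PP$. For $\alpha,i<\kappa$, let $H(\alpha,i)=0$ if the condition $\{(\pi(\alpha,i),p_0)\}$ is in $G$, and let $H(\alpha,i)=1$ otherwise. Take any $s$ and $y$ in $V[G]$, and let $\dot x$ be a name for the function $n\mapsto(s(n),y(n))$. By Lemma \ref{power}\ref{power 1}, each $\dot x(n)$ has fewer than $\beta$ possible values $a$. Let $S$ be the union of all $u\in J_b$, where $b$ ranges over the Boolean values $\bv{\dot x(n)=a}$. By Lemma \ref{power}\ref{power 2} and \eqref{union}, $|S|\leq\beta$ in $V$. Each such $b$ is in $G$ if and only if $G\res S$ contains an element of $b$. Hence $s,y\in V[G\res S]$.

Suppose that $\pi(\alpha,i)\notin S$ for all $i<\kappa$. The restriction of $G$ to these coordinates is generic over $V[G\res S]$. Using $p_0$ and $p_1$, we can extend any condition on them to force $H(\alpha,s(n))\neq y(n)$ for all $n\in[k,k^2)$, for arbitrarily large $k$. So $\alpha\notin N_H(s,y)$. Thus $N_H(s,y)$ is contained in a set that has size ${\leq}\beta$ in $V$. Its order type is less than $(\beta^+)^V<\kappa$, so $H$ is scattered.

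We now show $\ell\leq\kappa$. Suppose that $\lambda>\kappa$ is a cardinal and $H=\dot H^G\colon\lambda\times\lambda\to2$. By Lemma \ref{power}\ref{power 2} and \ref{power 3}, $V$ contains a sequence $\vec e=\langle e_\zeta\mid\zeta<\kappa\rangle$ in $\BB(\PP^\kappa)$ and a family $\vec T$ of sets $T_{\alpha,i,\epsilon}\subseteq\kappa$ of order type ${<}\beta$ such that
$$\bv{\dot H(\alpha,i)=\epsilon}=\sup\{e_\zeta\mid\zeta\in T_{\alpha,i,\epsilon}\}$$
for all $\alpha<\lambda$, $i<\kappa$ and $\epsilon<2$. Let $M:=\HOD_x$ as computed in $V$, where $x=(\PP,\vec e,\vec T)$. Then $\vec T\in M$ and $\beth_\omega(\beta)^M\leq\kappa$. By Theorem \ref{Shelah} in $M$, there are an $M$-regular cardinal $\nu$ with $\beta<\nu<\kappa$ and a $\nu$-base $\cQ\in M$ for $\kappa\times2\times\kappa$. For $\alpha<\lambda$ and $Q\in\cQ$, let
\begin{align*}
T_\alpha&:=\{(i,\epsilon,\zeta)\mid i<\nu,\ \epsilon<2,\ \zeta\in T_{\alpha,i,\epsilon}\},\\
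I_Q&:=\{i\mid\exists\epsilon,\zeta\ \ (i,\epsilon,\zeta)\in Q\text{ and }e_\zeta\in G\}.
\end{align*}
Let $\dot I_Q$ be the canonical name for $I_Q$.

\begin{claim*}
For each $\alpha<\lambda$, there is some $Q\in\cQ$ such that $Q\subseteq T_\alpha$ and $I_Q$ is infinite.
\end{claim*}
\begin{proof}
In $M$, the set $T_\alpha$ has size at most $\nu$. So $T_\alpha=\bigcup_{j<\mu}Q_j$ for some $\mu<\nu$ and some sequence $\langle Q_j\mid j<\mu\rangle\in M$ of members of $\cQ$. Since $\dot H(\alpha,i)$ has a value for each $i<\nu$, it is forced that $\nu=\bigcup_{j<\mu}\dot I_{Q_j}$.

Let $w$ be the Boolean value of the statement that all $\dot I_{Q_j}$ are finite, and suppose that $w\neq0$. For $j<\mu$ and $n<\omega$, let
$$R_{j,n}:=\{i<\nu\mid w\wedge\bv{i\text{ is the $n$th element of }\dot I_{Q_j}}\neq0\}.$$
These sets cover $\nu$, and each has order type ${<}\beta$ by Lemma \ref{power}\ref{power 1}. The family $\vec R$ is definable from $x$ and elements of $M$, so it lies in $M$. Thus $\nu\li\mu\times\omega\times\beta$ holds in $M$ by \eqref{union}. This is impossible, since $\nu$ is a cardinal of $M$ above $\mu$ and $\beta$. Hence $w=0$.
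\end{proof}

Let $Y_Q:=\{\alpha<\lambda\mid Q\subseteq T_\alpha\}$. By the claim, $\lambda$ is the union of those $Y_Q$ for which $I_Q$ is infinite. There are at most $\kappa$ such $Q$. By \eqref{union} in $V[G]$, the order types of these sets $Y_Q$ are unbounded in $\lambda$.

If $(i,\epsilon,\zeta)\in Q$ and $e_\zeta\in G$, then $H(\alpha,i)=\epsilon$ for all $\alpha\in Y_Q$. So all rows in $Y_Q$ agree on $I_Q$. If $I_Q$ is infinite and $s$ enumerates its first $\omega$ elements, then $Y_Q\subseteq N_H(s,y)$ for some $y$. Therefore $H$ is not scattered.
\end{proof}

For random algebras, a bit is only approximately determined by finitely many coordinates. This is the reason for the densities in the definition of $N_H(s,y)$.

\begin{theorem}\label{length random}
$\RR_\kappa$ forces $\ell=\kappa$ for all $\kappa\geq\beth_\omega$.
\end{theorem}
\begin{proof}
Let $G$ be $\RR_\kappa$-generic over $V$ with generic point $z$. To see that $\ell\geq\kappa$, let $H(\alpha,i):=z(\pi(\alpha,i))$. Take any $s$ and $y$ in $V[G]$. By Lemma \ref{random}\ref{random 2}, they lie in $M[z]$ for some inner model $M\subseteq V$ of $\ZFC$. Hence they lie in $M[z\res S]$ for some $S$ that is countable in $M$. Every row of $H$ whose coordinates avoid $S$ is random over $M[z\res S]$. By the strong law of large numbers, such a row differs from $y$ along $s$ on a set of density exactly $\frac12$. So $N_H(s,y)$ is countable. Since $\omega_1<\kappa$, $H$ is scattered.

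Now suppose that $\lambda>\kappa$ is a cardinal and some $H\colon\lambda\times\lambda\to2$ in $V[G]$ is scattered. By Lemma \ref{random}\ref{random 2}, $H$ lies in $M[z]$ for some inner model $M\subseteq V$ of $\ZFC$, and it is scattered there. Work in $M$, where $\kappa\geq\beth_\omega$ still holds. Take a condition $p$ that forces $\dot H$ to be scattered with bound $\rho<\lambda$, and let $\varepsilon:=m(p)/4$.

For $\alpha<\lambda$ and $i<\kappa$, choose a Borel set $B_{\alpha,i}$ that represents $\bv{\dot H(\alpha,i)=1}$. Choose a clopen set $c_{\alpha,i}$ such that $D_{\alpha,i}:=B_{\alpha,i}\triangle c_{\alpha,i}$ has measure ${<}\varepsilon$. By Theorem \ref{Shelah}, there are an uncountable regular $\nu<\kappa$ and a $\nu$-base $\cQ$ for the set of pairs $(i,c)$ with $i<\kappa$ and $c$ clopen.

Fix $\alpha<\lambda$. The set $\{(i,c_{\alpha,i})\mid i<\nu\}$ is a union of fewer than $\nu$ members of $\cQ$, so one of them is infinite. We thin out this member using Theorem \ref{Komlos}. Since $\cQ$ is closed under subsets, we obtain an increasing $s_\alpha\colon\omega\to\nu$ such that
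$$Q_\alpha:=\{(s_\alpha(n),c_{\alpha,s_\alpha(n)})\mid n<\omega\}\in\cQ$$
and the arithmetic means of the characteristic functions of the sets $D_{\alpha,s_\alpha(n)}$ converge almost everywhere. Their limit has integral at most $\varepsilon$, so it is ${\geq}\frac12$ on a set of measure at most $2\varepsilon<m(p)$. Hence the points of $p$ where the means converge to a value ${<}\frac12$ form a condition $q_\alpha\leq p$.

Let $\lambda':=\max(\kappa,|\rho|)^+\leq\lambda$. There is a set $Y\subseteq\lambda$ of size $\lambda'$ on which $Q_\alpha$ is constant, say $Q_\alpha=\{(s(n),c_n)\mid n<\omega\}$ with $s$ increasing. Since $\lambda'$ is regular and the forcing is c.c.c., some $q\leq p$ forces that $\lambda'$ many $q_\alpha$ with $\alpha\in Y$ are in the generic filter. Let $\dot y$ name the real whose $n$th bit is $1$ if and only if the generic point lies in $c_n$. For $\alpha\in Y$, it is forced that $\dot H(\alpha,s(n))\neq\dot y(n)$ if and only if the generic point lies in $D_{\alpha,s(n)}$. So $q_\alpha\Vdash\alpha\in N_{\dot H}(s,\dot y)$. Thus $q$ forces that $N_{\dot H}(s,\dot y)$ has size at least $\lambda'>\rho$, a contradiction.
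\end{proof}

\begin{corollary}
In the setting of Theorem \ref{length power} or \ref{length random}, the extensions of lengths $\kappa$ and $\kappa^+$ disagree about the sentence ``$\ell=\omega_\alpha$ for an even ordinal $\alpha$''. In particular, $\A_\cC$ fails for the class $\cC$ of powers of any nontrivial forcing.
\end{corollary}
\begin{proof}
Let $\beta=\beta_\PP$ for powers and $\beta=\omega$ for random algebras. All cardinals above $\beta$ are preserved, and $\beth_\omega(\beta)\leq\kappa$ is a limit cardinal. So the finite parts of the indices of $\kappa$ and $\kappa^+$ are the same in these extensions as in $V$. They differ by one.
\end{proof}

\section{Open problems}

By Theorem \ref{counter}, the length of $\HH^{(\kappa)}$ is definable in the extension if $\kappa$ is one of the cardinals $\delta_\xi$. The proof of Theorem \ref{length power} does not apply to other lengths, since a Hechler condition contains infinitely much information.

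\begin{problem}
Is there a formula that, provably in $\ZF$, defines $\kappa$ in every $\HH^{(\kappa)}$-generic extension for all sufficiently large $\kappa$?
\end{problem}

The bound $\beth_\omega$ in Theorem \ref{main 2} comes from Theorem \ref{Shelah}. Remark \ref{optimal} shows that no bound below $\aleph$ can work in general. We do not know what happens in between.

\begin{problem}
Is there a formula that, provably in $\ZF$, defines $\kappa$ in every $\CC^\kappa$-generic extension for all $\kappa\geq\aleph$?
\end{problem}

Finally, we have not determined whether Theorem \ref{main 1} is optimal for Hechler forcing.

\begin{problem}
Is it consistent with $\ZF$ that no $\HH^{(\kappa)}$ with $\kappa<\aleph$ changes the theory?
\end{problem}

\end{document}
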